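\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\dv}{\operatorname{div}}

\title{Picard Fuchs equations, Delsarte families and algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bini, van Geemen and Kelly traced the equality of the Picard Fuchs equations of six pencils of quintics to a common finite quotient. We consider any two families of complete intersections in toric varieties defined by independent monomials, of any dimensions and with any number of parameters. We prove that all monodromy invariant cohomology of their product is the image of the cohomology of products of Fermat varieties under an algebraic correspondence. This gives the standard conjectures for the fibers. Combined with the recently announced Hodge conjecture for CM abelian varieties, it shows that every morphism between the variations of Hodge structure of two such families is algebraic, and it gives the Tate conjecture for the product of the generic fibers.
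\end{abstract}

\maketitle

\section*{Introduction}
Families of varieties which look unrelated often have a Picard Fuchs equation in common. Doran, Greene and Judes \cite{DGJ} found six such pencils of quintic threefolds. Bini, van Geemen and Kelly \cite{BGK} then showed that each pencil has the Mirror quintic as a finite quotient, so that the coincidence is induced by an algebraic correspondence. The Hodge conjecture predicts such a correspondence whenever two families share a variation of Hodge structure, even if they have no common quotient.

We study this prediction for \emph{Delsarte families}. These include the pencils of \cite{BGK}, the toric resolutions of the Batyrev--Borisov families, and the universal complete intersection with prescribed monomials in a smooth projective toric variety, whenever its general member is smooth. Let $X$ and $Y$ be Delsarte families over the same open subset $U$ of a torus. Our main result, Theorem \ref{main}, is that an algebraic cycle induces a surjection
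$$
H^*(F,\QQ)\;\longrightarrow\;H^*(X_s\times Y_s,\QQ)^{\pi_1(U,s)},
$$
where $F$ is a disjoint union of products of Fermat varieties. The right hand side is the space of all morphisms of local systems from the cohomology of $X$ to that of $Y$. Fermat varieties are themselves constant Delsarte families, so $F$ cannot be avoided.

The standard conjectures for all fibers follow (Corollary \ref{standard}). The Hodge conjecture for $F$ is a case of the main theorem of the preprint \cite{O}. Granting it, all morphisms between the variations of Hodge structure of $X$ and $Y$ are algebraic, and the product of the generic fibers satisfies the Tate conjecture (Corollary \ref{HT}). If the local monodromy is unipotent, the full Hodge conjecture holds for the very general $X_s\times Y_s$ (Corollary \ref{general}). Only these last two corollaries use \cite{O}.

The closest earlier work is that of Terasoma \cite{T}. He proved the Hodge and Tate conjectures, up to Fermat motives, for isomorphisms between irreducible (non-resonant) hypergeometric sheaves on a torus. The idea of comparing Mellin transforms and realizing the multiplication formula of Gauss by cycles is his. The hypergeometric systems of Calabi Yau families are resonant, and the cohomology of a projective family also has many constituents coming from the toric boundary. We treat all constituents, in all degrees. The new steps are to control the cycle on a single constituent only, and to obtain the others by induction on the dimension of the base. The elementary cycles we use go back to Aoki and Shioda \cite{A}, \cite{AS}. For related results, see \cite{DKS}, \cite{Kl}, \cite{Ab} on hypergeometric factors of zeta functions and \cite{Li} on birational maps between multiple mirrors.

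We do not treat the case where one of the two families is arbitrary. Nor do we treat Hodge classes whose finite monodromy is ramified inside the torus.

\section{Delsarte families}

\subsection{Delsarte varieties}\label{delsarte}
All varieties are complex. A \emph{monomial map} of tori is a homomorphism followed by a translation. For a finite set $B$ with at least two elements let
$$
T_B:=(\CC^*)^B/\CC^*,\qquad
P_B:=\Big\{z\in T_B\,:\,\sum_{j\in B}z_j=0\Big\}.
$$
For a finite set $J$, possibly empty, which is partitioned into such \emph{blocks} $B$, we put $T:=\prod T_B$ and $P:=\prod P_B$.

A \emph{Delsarte variety} is a variety $Z=\psi^{-1}(P)$, where $\psi:G\rightarrow T$ is a surjective monomial map of tori. Thus $Z$ is a smooth complete intersection in $G$, with one equation for each block and with independent monomials. If $S$ is a torus and $\pi:Z\rightarrow S$ is the restriction of a monomial map, we call $Z$ a Delsarte variety \emph{over} $S$. We also allow finite disjoint unions. This class is stable under composition with monomial maps $S\rightarrow S'$ and under base change by isogenies.

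\subsection{Delsarte families}\label{families}
Let $U\subset S$ be Zariski open and dense. A smooth projective family $X\rightarrow U$ is a \emph{Delsarte family} if $X$ has a filtration by closed subsets whose successive differences are restrictions to $U$ of Delsarte varieties over $S$.

For example, take a smooth projective toric variety and a system of equations with prescribed monomials, and let $S$ be the torus of all coefficients. On each orbit, an equation is either zero, or a single monomial, or a sum of independent monomials. So if the general member is smooth, we get a Delsarte family. The same holds with fewer parameters, as long as the ratios of the monomials remain independent when the parameters are counted as variables. This is the case for the pencils
$$
X_{A,t}\,:\qquad\sum_{i=1}^n\prod_{j=1}^nx_j^{a_{ij}}\,=\,nt\,x_1\cdots x_n
$$
of \cite{BGK}.

\subsection{Theorem}\label{main}
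Let $X\rightarrow U$ and $Y\rightarrow U$ be Delsarte families. There are a finite disjoint union $F$ of products of Fermat varieties and an algebraic cycle $C$ on $F\times (X\times_UY)$ such that, for every $s\in U$, the image of
$$
C_{s*}\,:\,H^*(F,\QQ)\,\longrightarrow\,H^*(X_s\times Y_s,\QQ)
$$
is the subspace of $\pi_1(U,s)$-invariants.

\subsection{The pure part}\label{pure}
From now on coefficients are in $\CC$ unless stated otherwise, and we shrink $U$ whenever necessary. For a variety $V$ over $S$, let $\cW(V)$ be the local system on $U$ whose fiber is the lowest weight part $\bigoplus_kW_{-k}H_k^{BM}(V_s)$ of the Borel--Moore homology. We recall the following facts (\cite{D}, \cite[\S 7]{J1}).
\begin{itemize}
\item[(W1)] $\cW(V)$ is a semisimple local system.
\item[(W2)] If $V'\subset V$ is closed, then $\cW(V')\rightarrow\cW(V)\rightarrow\cW(V-V')\rightarrow0$ is exact.
\item[(W3)] If $V_s$ is smooth, $\cW(V)_s$ is the image in $H^*(V_s)$ of the cohomology of a smooth compactification. For such $V$ and $V'$ one has $\cW(V\times_SV')=\cW(V)\otimes\cW(V')$.
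\end{itemize}

Let $F$ be a product of Fermat varieties, $C$ a cycle on $F\times V$ and $f\in H^*(F)$. Then $s\mapsto C_{s*}f$ is a section of $\cW(V)$. Sums of such sections will be called \emph{of Fermat origin}. They are preserved by proper push forward and by external products. They are also preserved by pull-back along a morphism of generically smooth families, even one which covers a dominant map of the bases. Taking closures of cycles, one sees that a section of Fermat origin on an open subset of $V$ is the restriction of one on $V$.

A rank one local system $L$ of finite order on $V$ is an isotypic summand for the cyclic cover which trivializes it. We define $\cW(V,L)$, cycles with coefficients in $L$, and sections of Fermat origin by taking the corresponding isotypic parts on this cover.

\subsection{Proposition}\label{open}
Let $Z$ and $Z'$ be Delsarte varieties over $S$. Then every section of $\cW(Z\times_SZ')$ is of Fermat origin.

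\medskip
The proof is given in section \ref{proof}. The proposition implies Theorem \ref{main}, as follows. By (W1), the sequence in (W2) stays exact on sections. Hence, if all sections for $V'$ and for $V-V'$ are of Fermat origin, so are all sections for $V$. Now $X\times_UY$ has a filtration by closed subsets whose differences are of the form $Z\times_UZ'$. So the invariants in $H^*(X_s\times Y_s)$ are spanned by the images of finitely many subvarieties $C_i\subset F_i\times(X\times_UY)$. We take $F=\coprod F_i$ and $C=\sum C_i$. The map $C_{s*}$ is defined over $\QQ$ and is locally constant in $s$, so the assertion holds over $\QQ$ and on all of the original $U$.

\section{The Mellin transform}

\subsection{Perverse sheaves on a torus}\label{torus}
Let $N$ be the lattice of cocharacters of $S$ and $N^*$ the lattice of characters. We write $z^\ell\in S$ for the value of $\ell\in N$ at $z\in\CC^*$, and $s^v$ for the value of $v\in N^*$ at $s\in S$. An element $x\in N^*\otimes\CC$ defines a connection ${\rm d}+{\rm d}\log s^x$ and hence a rank one local system $L_x$ on $S$. We call $x$ \emph{general} if $L_x$ avoids a suitable proper Zariski closed subset of the torus of all rank one local systems. There are general $x$ for which $L_x$ has finite order.

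We need three results on a perverse sheaf $A$ on $S$ and its Euler characteristic $\chi(A)$. The first two are due to Gabber and Loeser \cite{GL} (see \cite{LMW} for complex coefficients), the third to Loeser and Sabbah \cite{LS}.
\begin{itemize}
\item[(M1)] For general $x$, $H^i(S,A\otimes L_x)$ is zero for $i\neq0$ and has dimension $\chi(A)$ for $i=0$.
\item[(M2)] If $A$ is simple and $\chi(A)=0$, then $A\cong L_x\otimes q^*A'[1]$ for some $x$, some splitting $S=\CC^*\times S'$ with projection $q$ to $S'$, and some perverse sheaf $A'$ on $S'$.
\item[(M3)] Twist the regular holonomic module of $A$ by $s^x$, and let ${\mathfrak M}(A)$ be the middle de Rham cohomology over the field $\CC(x)$. The functor ${\mathfrak M}$ is exact and $\dim{\mathfrak M}(A)=\chi(A)$.
\end{itemize}
An element $v\in N^*$ acts semilinearly on ${\mathfrak M}(A)$ by $\omega(x)\mapsto s^v\omega(x+v)$.

The \emph{constituents} of a complex are the composition factors of its perverse cohomology sheaves. A simple perverse sheaf is \emph{negligible} if its Euler characteristic is zero. An irreducible local system $\cV$ on $U$ is negligible if its intermediate extension $IC(\cV)$ is.

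\subsection{Gamma data}\label{data}
A \emph{gamma datum} $\gamma$ is a family of non-zero elements $(\ell_j,\alpha_j)\in N\times\QQ/\ZZ$, $j\in J$, together with a partition of $J$ into blocks on each of which the sum is zero. It defines the variety $P$, of dimension $d$, and the rank one local system $L_\alpha$ of the multivalued function $\prod z_j^{\alpha_j}$. Given $\kappa\in S$, it also defines
$$
\pi\,:\,P\longrightarrow S,\qquad\pi(z)\,=\,\kappa\, z^\ell,\qquad z^\ell:=\prod_jz_j^{\ell_j}.
$$
We have $L_\alpha\otimes\pi^*L_x=L_a$, where $a_j=a_j(x):=\alpha_j+\ell_j(x)$.

For general $x$ no $a_j$ is an integer. The variety $P_B$ is the complement of $\sharp B$ hyperplanes in general position in $\PP^{\sharp B-2}$. It is affine, its Euler characteristic is $\pm1$, and $L_a$ has non-trivial monodromy around each hyperplane. Therefore $H^*_c(P,L_a)\cong H^*(P,L_a)$ is one dimensional and lies in degree $d$.

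By (M1), exactly one constituent of $R\pi_*L_\alpha[d]$ is not negligible. It occurs once, in perverse degree zero, and we denote it by $A(\gamma,\kappa)$. By duality, $R\pi_!L_\alpha[d]$ also has exactly one such constituent. The two are isomorphic, because the natural map $R\pi_!L_\alpha\rightarrow R\pi_*L_\alpha$ is non-zero on cohomology after a general twist. Hence replacing $\alpha$ by $-\alpha$ replaces $A(\gamma,\kappa)$ by its Verdier dual.

\subsection{Two invariants}\label{invariants}
Choose one vector from each pair $\pm\lambda$ of primitive vectors in $N$. In the free abelian group on the symbols $[\lambda,\beta]$, with $\beta\in\QQ/\ZZ$, put
$$
\dv(m\lambda,\alpha):={\rm sign}(m)\sum_{m\beta=\alpha}[\lambda,\beta]\quad(m\neq0),
\qquad\dv(0,\alpha):=0.
$$
The \emph{divisor} and the \emph{Horn map} of $\gamma$ are
$$
\dv\gamma:=\sum_j\dv(\ell_j,\alpha_j),\qquad
c_\gamma(x):=\prod_{\ell_j\neq0}\ell_j(x)^{\ell_j}\quad(\in S).
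$$
Neither depends on the partition of $J$.

\subsection{Lemma}\label{mellin}
If $A(\gamma,\kappa)\cong A(\gamma',\kappa')$, then $\dv\gamma=\dv\gamma'$ and $\kappa c_\gamma=\kappa'c_{\gamma'}$.

\ts
By (M3), ${\mathfrak M}(A(\gamma,\kappa))$ is the top de Rham cohomology of $P$ over $\CC(x)$, twisted by $\prod z_j^{a_j(x)}$, and it has dimension one. Lift the $\alpha_j$ to rational numbers whose sum on each block is $1$. Let $\Omega$ be the product of the standard homogeneous volume forms of the projective spaces $\{\sum_Bz_j=0\}$, and put $\omega_a:=\prod z_j^{a_j-1}\,\Omega$. For $j\neq k$ in the same block, integration by parts along $\partial/\partial z_j-\partial/\partial z_k$ gives
$$
(a_k-1)\,[\omega_{a+e_j-e_k}]\,=\,a_j\,[\omega_a].
$$
As monomials span the coordinate ring of $P$, the class $[\omega_a]$ is a generator. The same relation shows that $v\in N^*$ multiplies it by
$$
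R_v(x)\,=\,\kappa^v\prod_j\frac{\Gamma(a_j(x)+\ell_j(v))}{\Gamma(a_j(x))}.
$$
So the hypothesis gives a rational function $g$ with $R_v/R'_v=g(x+v)/g(x)$ for all $v$.

Fix $[\lambda,\beta]$, choose $v$ with $\lambda(v)=1$, and add up the orders of vanishing along the hyperplanes $\lambda(x)+b=0$ with $b\equiv\beta$ mod $\ZZ$. For $g(x+v)/g(x)$ this sum is zero. For $R_v$ it is the coefficient of $[\lambda,\beta]$ in $\dv\gamma$. This proves the first equality.

Next let $x$ go to infinity along a general ray. Then $g(x+v)/g(x)$ tends to $1$. Since $\sum\ell_j=0$, the function $R_v(x)$ tends to $(\kappa c_\gamma(x))^v$. This proves the second equality.
\qed

\section{The cycles}

\subsection{Null data}\label{null}
We call a gamma datum $\delta$ \emph{null} if its Horn map is a constant $c$ and if, for general $x$ of finite order, $H^d(P,L_a)$ is spanned by the class of a cycle with coefficients in $L_a$ which is supported on $\{z^\ell=c\}$.

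By the K\"unneth formula, a disjoint union of null data is null. A \emph{pair} is a block $\{(\ell,\alpha),(-\ell,-\alpha)\}$. For a pair, $P_B$ is a point, at which the monomial map equals the Horn map $(-1)^\ell$. So adding or removing a block which is a pair does not affect the property of being null.

\subsection{Lemma}\label{regroup}
Whether a gamma datum is null does not depend on its partition into blocks.

\ts
We use a form of the inductive structure of Fermat varieties \cite{SK}. It suffices to compare a partition into $b$ blocks with the partition into the single block $J$. Consider the $\PP^{b-1}$-bundle over $T$ whose fiber over $z=(z_B)$ consists of the points $y=(y_B)\in\PP(\CC^J)$ with $y_B\in\CC z_B$ for all $B$. Let $H$ be the hypersurface $\sum_Jy_j=0$ in this bundle, with projection $\rho:H\rightarrow T$. It is smooth, as one sees by varying a $z_B$ for which $y_B\neq0$. The open subset where all $y_B$ are non-zero is $P_J$. Both $L_a$ and $z^\ell$ are pulled back from $T$.

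The complement $H-P_J$ is a union of strata $P_I\times\prod_{B\not\subset I}T_B$, where $I$ is a non-empty proper union of blocks. As $L_a$ is non-trivial on each $T_B$, these strata have no Borel--Moore homology with coefficients in $L_a$. Hence restriction is an isomorphism
$$
H^*(H,L_a)\,\stackrel{\cong}{\longrightarrow}\,H^*(P_J,L_a).
$$
Its inverse sends the class of a cycle to the class of the closure.

The fibers of $\rho$ are $\PP^{b-1}$ over $P$ and $\PP^{b-2}$ elsewhere. So the powers of the hyperplane class give a map $\bigoplus_{i=0}^{b-2}\CC_T[-2i]\rightarrow R\rho_*\CC$ whose cone is $\CC_P[2-2b]$. Since $H^*(T,L_a)=0$, restriction to $\rho^{-1}(P)$ followed by integration along the fibers is an isomorphism
$$
H^{d+2b-2}(H,L_a)\,\stackrel{\cong}{\longrightarrow}\,H^d(P,L_a).
$$
The same holds with compact supports and with $L_{-a}$. By Poincar\'e duality, pull-back to $\rho^{-1}(P)$ followed by push forward to $H$ is then an isomorphism in the other direction.

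All these maps are induced by operations on cycles which take place over $T$. So they preserve the condition of being supported on $\{z^\ell=c\}$.
\qed

\subsection{Standard blocks}\label{blocks}
For a prime $p$ and $\ell\neq0$, the \emph{standard block} $\sigma_p(\ell,\alpha)$ consists of
$$
(\ell,\alpha),\ (\ell,\alpha+\tfrac1p),\ \ldots,\ (\ell,\alpha+\tfrac{p-1}p),\ (-p\ell,-p\alpha),
$$
together with $(0,\frac12)$ if $p=2$.

\subsection{Lemma}\label{gauss}
Standard blocks are null.

\ts
Let $g:=z_0\cdots z_{p-1}/z_p^p$ and $c:=(-p)^{-p}$. The monomial map of the block is $g^\ell$ and its Horn map is $c^\ell$. We have $L_a=E\otimes g^*L_\beta$, where $\beta=\alpha+\ell(x)$ and where $E$ is the local system for $\beta=0$. So we need a cycle with coefficients in $E$, supported on $\{g=c\}$, whose class is non-zero after a general twist. We take the cycles of \cite{A}, \cite{AS}, and we prove the non-vanishing by a local computation.

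Let $g:V\rightarrow\CC^*$ be a function on a smooth variety of dimension $2k$, with a non-degenerate critical point $o$ and $g(o)=c$. For a small ball $D$ around $o$, the group
$$
H^{2k}\big(D,\,D\cap\{{\rm Re}(g-c)<0\}\big)
$$
has dimension one. A $k$-cycle in $g^{-1}(c)$ has a \emph{local class} in this group, namely its intersection number with the descending disc of ${\rm Re}\,g$. A smooth branch through $o$ contributes $\pm1$, because its tangent space is isotropic for the Hessian and hence transversal to the disc. An automorphism which fixes $o$ and $g$ multiplies local classes by the determinant of its differential at $o$.

We claim that a cycle with non-zero local class has a non-zero class in $H^{2k}(V,E\otimes g^*L_\beta)$ for general $\beta$. The cycle defines a morphism from the skyscraper sheaf $\CC_c$ to $K:=Rg_*E[2k]$. This morphism is non-zero on the vanishing cycles at $c$, since these map to the group above. The vanishing cycle functor is exact for the perverse $t$-structure, so $\CC_c\rightarrow{}^pH^0K$ is injective. Now (M1) proves the claim.

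Let $p=2k+1$ be odd. We take $V=P$ and $o=(1:\ldots:1:-p)$. Consider the $k$-dimensional subvariety of the torus in $\PP^{p-1}$ defined by
$$
y_0^i+\ldots+y_{p-1}^i\,=\,0\qquad(i=1,\ldots,k).
$$
On it, Newton's identities give $\sum y_j^p=p\prod y_j$. Hence
$$
y\,\longmapsto\,\big(y_0^p:\ldots:y_{p-1}^p:-p\textstyle\prod y_j\big)
$$
is a finite map to $g^{-1}(c)\subset P$. The function $z_p^{k}\prod y_j^{-j}$ trivializes the pull-back of $E$, so we get a cycle with coefficients in $E$.

A point over $o$ is given by $p$-th roots of unity $y_j$ with sum zero. As $p$ is prime, $y_j=\zeta^{\tau(j)}$ for a permutation $\tau$, where $\zeta=e^{2\pi i/p}$, and each point arises from $p$ permutations. The corresponding branches are smooth, and they are permuted by the symmetric group. This group acts on the tangent space at $o$ with determinant ${\rm sign}(\tau)$. So the local class is a non-zero multiple of
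$$
\sum_\tau{\rm sign}(\tau)\prod_j\zeta^{-j\tau(j)}\,=\,\det(\zeta^{-ij})\,\neq\,0.
$$

Let $p=2$. We normalize $z_2=-2$, put $z_3=-w^2$, and take
$$
V=\{(z_0,z_1,w)\,:\,z_0+z_1=2+w^2,\ z_0z_1\neq0\},\qquad o=(1,1,0).
$$
On $V$ we use the local system of $\sqrt{z_1}$, twisted by $g^*L_\beta$. The part of its cohomology which is odd under $w\mapsto-w$ is $H^*(P,L_a)$. The curve $y\mapsto(y^{-2},y^2,y-y^{-1})$, with the trivialization $y$, is an odd cycle in $g^{-1}(c)$. It has two branches through $o$, at $y=\pm1$. They have opposite coefficients, and they are exchanged by $w\mapsto-w$, which has determinant $-1$. So the local class is $\pm2$.
\qed

\subsection{Proposition}\label{cycle}
Let $\gamma$, $\gamma'$ be gamma data with $\dv\gamma=\dv\gamma'$ and $\kappa c_\gamma=\kappa'c_{\gamma'}$. Then $A(\gamma,\kappa)\cong A(\gamma',\kappa')$. If this sheaf is $IC(\cV)$ for a local system $\cV$ on $U$, then
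$$
\cW(P,L_\alpha)\otimes\cW(P',L_{-\alpha'})
$$
has a section of Fermat origin with a non-zero component in a summand $\cV\otimes\cV^\vee$.

\ts
Let $\delta$ be the disjoint union of $\gamma$ and of $-\gamma'=(-\ell'_j,-\alpha'_j)$. Then $\dv\delta=0$ and $c_\delta=\kappa'/\kappa$. The subvariety of $P\times P'$ on which the monomial map of $\delta$ equals $c_\delta$ is $P\times_SP'$.

Consider the free abelian group on the non-zero elements of $N\times\QQ/\ZZ$, modulo pairs, standard blocks and the elements $(0,\alpha)$. In this group we have $(p\ell,\alpha)=\sum_{p\beta=\alpha}(\ell,\beta)$ for $\ell\neq 0$. By induction on $|m|$,
$$
(m\lambda,\alpha)\,=\,{\rm sign}(m)\sum_{m\beta=\alpha}(\lambda,\beta).
$$
So $\delta$ is zero in this group. The negative of a standard block is standard. Hence there is a family $\varphi$ of elements $(0,\alpha)$ such that $\delta\sqcup\varphi$, after adding pairs, can be partitioned into pairs and standard blocks. The sum of $\varphi$ is zero, so $\varphi$ is empty or can be taken as one block. By \ref{null} and Lemmas \ref{regroup} and \ref{gauss}, the datum $\delta\sqcup\varphi$ is null.

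Choose a general $x$ of finite order, such that (M1) holds for all constituents of
$$
K:=R\pi_*L_\alpha[d]\qquad\mbox{and}\qquad K':=R\pi'_!L_{\alpha'}[d'].
$$
We get a cycle on $P\times P'\times P_\varphi$, supported over $P\times_SP'$, whose class spans
$$
H^d(P,L_a)\otimes H^{d'}(P',L_{-a'})\otimes H^*(P_\varphi,L_\varphi).
$$
The twists by $L_x$ and $L_{-x}$ cancel near $P\times_SP'$. So this is also a cycle with coefficients in $L_\alpha\boxtimes L_{-\alpha'}\boxtimes L_\varphi$.

The variety $P_\varphi$ is the quotient of an open subset of a Fermat variety $F$, and $H^*(P_\varphi,L_\varphi)$ is an eigenline in $H^*(F)$. We take the closure of the cycle over $F$ and apply it to a generator of the dual eigenline. The result is a class
$$
\xi\,\in\,H^{d+d'}_{P\times_SP'}(P\times P',L_\alpha\boxtimes L_{-\alpha'})\,=\,{\rm Hom}(K',K).
$$
By construction, it induces a non-zero map $H^0_c(S,K'\otimes L_x)\rightarrow H^0(S,K\otimes L_x)$. This map factors through $H^0(S,K'\otimes L_x)$. By (M1), the image of ${}^pH^0(\xi)$ therefore has a constituent which is not negligible. This constituent is isomorphic to both $A(\gamma',\kappa')$ and $A(\gamma,\kappa)$.

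The restrictions $\xi_s$ to the fibers $P_s\times P'_s$ form a section of Fermat origin. Over $U$, the map ${}^pH^0(\xi)$ is given by a K\"unneth component of $\xi_s$. If $A(\gamma,\kappa)=IC(\cV)$, the image of this map has the composition factor $\cV$, which is the last assertion.
\qed

\section{The proof of Proposition \ref{open}}\label{proof}

We use induction on $\dim S$. By (W1) and (W3), the sections of $\cW(Z\times_SZ')$ are spanned by those of the form
$$
(e\otimes e')({\rm id}_{\cV}),\qquad e:\cV\hookrightarrow\cW(Z),\quad e':\cV^\vee\hookrightarrow\cW(Z'),
$$
where $\cV$ is an irreducible local system. We say that such a section has \emph{type} $\cV$.

\subsection{Negligible types}\label{negligible}
Suppose that $\cV$ is negligible, which cannot happen if $S$ is a point. By (M2) we have $S=\CC^*\times S'$ and $\cV=L\boxtimes\cV_0$, with $L$ of rank one on $\CC^*$. Local monodromy is quasi-unipotent, so $L$ has finite order $m$.

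We make the base change by the $m$-th power map of $\CC^*$. This is harmless: if the pull-back of a section is of Fermat origin, then pushing the cycles forward shows that $m$ times the section is of Fermat origin. Thus we may assume that $\cV=q^*\cV_0$.

Now view $Z$ as a Delsarte variety over $S'$, with pure part $\cW(Z/S')$. Restriction from $Z_{q(s)}$ to $Z_s$ is a morphism
$$
q^*\cW(Z/S')\,\longrightarrow\,\cW(Z).
$$
Apply the global invariant cycle theorem \cite[4.1.1]{D} to a smooth compactification of $Z_{q(s)}\rightarrow\CC^*$. Together with (W1) and (W3), it shows that the image of this morphism contains all vectors which are invariant along the fibers of $q$. In particular it contains $e(\cV)$.

By (W1), $e$ lifts to $q^*\cW(Z/S')$. As $q$ has connected fibers, the lift comes from a map $e_0:\cV_0\rightarrow\cW(Z/S')$. In the same way $e'$ comes from a map $e'_0:\cV_0^\vee\rightarrow\cW(Z'/S')$. By induction, $(e_0\otimes e'_0)({\rm id})$ is of Fermat origin. Its pull-back along $Z\times_SZ'\rightarrow Z\times_{S'}Z'$ is $(e\otimes e')({\rm id})$.

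So all sections of negligible type are of Fermat origin, for any two Delsarte varieties over $S$.

\subsection{Passing to the finite quotient}\label{quotient}
Let $Z=\psi^{-1}(P)\subset G$. Let $T_0$ be the identity component of the kernel of the homomorphism underlying $\psi$, and choose a retraction $G\rightarrow T_0$. Up to a translation, $G\rightarrow T\times T_0$ is an isogeny. So $Z$ is a finite abelian cover of $P\times T_0$. For the pencils $X_{A,t}$ this is, up to an isogeny of the base, the quotient map of \cite{BGK}.

We may compose both structure maps with the $m$-th power map of $S$. Indeed, the old fiber product is open and closed in the new one. A section for the old base extends by zero to a section for the new base, and cycles can be restricted back. For suitable $m$, the map $\pi$ then descends to a monomial map on $P\times T_0$, and
$$
\cW(Z)\,=\,\bigoplus_L\cW(P\times T_0,L),
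$$
where the $L$ are rank one local systems of finite order on $T\times T_0$. The restrictions of $\pi$ and $L$ to $T$ are described by elements $(\ell_j,\alpha_j)$, with sum zero on each block. The same applies to $Z'$.

By \ref{negligible}, it remains to treat a section of non-negligible type $\cV$ for which $e$ and $e'$ each map to a single summand.

\subsection{Reduction to gamma data}\label{reduction}
Suppose that $(\ell_j,\alpha_j)=0$ for some $j$ in a block $B$. Forgetting $z_j$ identifies $P_B$ with an open subset of the torus $(\CC^*)^{B-\{j\}}/\CC^*$, and both $\pi$ and $L$ extend to this torus. By (W1) and (W2), $e$ lifts to the larger variety, and it suffices to treat the lift. So we may remove the block $B$ and enlarge $T_0$. After finitely many steps, the $(\ell_j,\alpha_j)$ form a gamma datum $\gamma$.

If $\pi$ were not constant along $T_0$, then $L\otimes\pi^*L_x$ would have no cohomology for general $x$. By (M1), all constituents of $R\pi_*L$ would be negligible. But $IC(\cV)$ is one of them. So $\pi$ is constant along $T_0$. The pure part of $H^*(T_0,L)$ is zero unless $L$ is trivial on $T_0$, and in that case it is $H^0$. Hence $e$ is pulled back from $P$, and we may drop $T_0$.

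We treat $Z'$ in the same way, and we arrive at
$$
e:\cV\hookrightarrow\cW(P,L_\alpha),\qquad e':\cV^\vee\hookrightarrow\cW(P',L_{-\alpha'})
$$
for gamma data $\gamma$ and $\gamma'$.

\subsection{End of the proof}\label{end}
By \ref{data}, we have $A(\gamma,\kappa)\cong IC(\cV)\cong A(\gamma',\kappa')$. Moreover $\cV$ and $\cV^\vee$ each occur once, and all other irreducible summands are negligible. So the sections of type $\cV$ form a line.

By Lemma \ref{mellin} and Proposition \ref{cycle}, some section of Fermat origin has a non-zero component on this line. Its other components are of negligible type, so they are of Fermat origin by \ref{negligible}. Subtracting them, we find that $(e\otimes e')({\rm id}_\cV)$ is of Fermat origin. This proves Proposition \ref{open} and Theorem \ref{main}.
\qed

\section{The standard, Hodge and Tate conjectures}

\subsection{Fermat motives}\label{fermat}
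By the inductive structure of \cite{SK}, the motive of a product of Fermat varieties is a sum of Tate twists of summands of motives of CM abelian varieties. The standard conjectures hold for abelian varieties \cite{Lie}, so these motives lie in a semisimple abelian category of homological motives.

Theorem 1.1 of the preprint \cite{O} states that every rational Hodge class on a complex CM abelian variety is algebraic. It implies:
\begin{itemize}
\item[(H)] The Hodge conjecture holds for products of Fermat varieties.
\end{itemize}
We list (H) as a hypothesis wherever it is used.

\subsection{Corollary}\label{standard}
Every fiber of a Delsarte family satisfies the standard conjecture of Lefschetz type. Hence homological and numerical equivalence agree on all products of such fibers.

\ts
We may assume that $X_s$ has pure dimension $n>0$. Apply Theorem \ref{main} with $Y=X$. Let $E$ be the space of invariants in $H^*(X_s\times X_s,\QQ)={\rm End}\,H^*(X_s,\QQ)$. The monodromy is semisimple, so the intersection pairing is non-degenerate on $E$.

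The cycle $C_s$ is a morphism $u$ from a sum $M_0$ of Tate twists of Fermat motives to $h(X_s\times X_s)$, with image $E$ in cohomology. Thus $u$ and ${}^tu\circ u$ have the same kernel in cohomology. In the semisimple category of \ref{fermat}, choose a complement $M\subset M_0$ to the kernel of ${}^tu\circ u$. On $M$ the map ${}^tu\circ u$ has a left inverse. So $M$ is a direct summand of $h(X_s\times X_s)$, with cohomology $E$. By semisimplicity again, the pairing is non-degenerate on the subspace $E_{\rm alg}\subset E$ of algebraic classes.

We conclude as in \cite{J2} and \cite{Sm}. The space $E_{\rm alg}$ is a graded algebra, stable under transposition. By the Lefschetz trace formula its radical lies in the kernel of the pairing, so $E_{\rm alg}$ is semisimple. It contains the Lefschetz operator $\eta$ of a relatively ample class. By the graded Jacobson--Morozov theorem, it contains an $\mathfrak{sl}_2$-triple $(\eta,h',\Lambda')$ of degrees $2,0,-2$.

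Let $(\eta,h,\Lambda)$ be the usual Lefschetz triple. Then $h-h'$ has degree zero and lies in both the kernel and the image of ${\rm ad}\,\eta$. That intersection is concentrated in positive degrees. So $h=h'$, and hence $\Lambda=\Lambda'$ is algebraic.
\qed

\subsection{Corollary}\label{HT}
Assume (H), and let $X$ and $Y$ be Delsarte families over $U$.

(1) Every monodromy invariant Hodge class on $X_s\times Y_s$ is algebraic. In particular, every morphism of variations of Hodge structure $H^i(X_s,\QQ)\rightarrow H^j(Y_s,\QQ)(k)$ is induced by an algebraic cycle on $X\times_UY$.

(2) Suppose that the families are defined over a finitely generated field $k_0\subset\CC$, and let $K=k_0(U)$. Then the Tate conjecture holds for $X_K\times Y_K$ over $K$, in every codimension.

\ts
Polarizable Hodge structures are semisimple. So an invariant Hodge class is the image under $C_{s*}$ of a Hodge class on $F$, and this class is algebraic by (H). This proves (1).

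For (2) it suffices to find cycles over some extension of $K$, since one can then specialize and take traces. So we may enlarge $k_0$ until $F$ and $C$ are defined over it. A Tate class is invariant under the geometric monodromy, so it lies in the image of $H^*(F,\QQ_l)$. This Galois module is semisimple, so the class is the image of a Tate class on $F$. On CM abelian varieties, Tate classes are linear combinations of Hodge classes \cite{P}, and (H) applies again.
\qed

\subsection{Simplicial families}\label{simplicial}
Consider a Delsarte variety over $S$ which is a family of hypersurfaces in a fixed torus. Assume that the Newton polytope has full dimension and that the monomials on each proper face are affinely independent. We take the closure in a smooth projective toric variety whose fan refines the normal fan, and we call the result a \emph{simplicial family}. We call it \emph{reduced} if the ratios of the monomials generate the character lattice. For example, the Batyrev mirrors of anticanonical hypersurfaces in smooth toric Fano varieties give reduced simplicial families.

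In a simplicial family, the fiber over every $s\in S$ is smooth along the toric boundary. Inside the torus, it is an \'etale cover of a hyperplane section of the open orbit of the projective toric variety defined by the monomials. This cover is trivial in the reduced case. By the biduality theorem, the fiber over a general point of a divisor in $S$ has at worst ordinary double points, and it has at most one in the reduced case. If the fibers have odd dimension, the local monodromy is therefore unipotent.

\subsection{Corollary}\label{general}
Assume (H), and let $s\in U$ be very general.

(1) Let $X$ and $Y$ be Delsarte families whose monodromy around each divisor in $S-U$ is unipotent, for example simplicial families with fibers of odd dimension. Then the Hodge conjecture holds for $X_s\times Y_s$.

(2) Let $X_1,\ldots,X_k$ be reduced simplicial families over $S$ with fibers of odd dimension, not necessarily distinct. Then the Hodge conjecture holds for $X_{1,s}\times\ldots\times X_{k,s}$.

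\ts
Let $\mathcal G$ be the Zariski closure of the monodromy group of the product. Unipotent elements lie in the identity component, so the group of components of $\mathcal G$ is a quotient of $\pi_1(S)$. After a base change by an isogeny of $S$, the group $\mathcal G$ is connected. Hodge classes on a very general fiber have finite orbits, so they are now invariant. Thus (1) follows from Corollary \ref{HT}.

For (2), recall that $\mathcal G$ is semisimple \cite[4.2.9]{D}. As $\pi_1(S)$ is abelian, the Lie algebra of $\mathcal G$ is generated by the logarithms of the local monodromies. Each of these has rank at most one on $H^*(X_{i,s})$. So a non-trivial irreducible summand $\cV$ of $H^*(X_{i,s})$ is self-dual and occurs once. Hence the intersection form is symplectic on $\cV$. By \cite[Lemme 5.11]{D2}, $\mathcal G$ acts on $\cV$ through the full symplectic group.

Symplectic Lie algebras have no outer automorphisms, so non-isomorphic summands belong to different simple factors of $\mathcal G$. By the invariant theory of symplectic groups, the invariants in $\bigotimes_iH^*(X_{i,s})$ are spanned by products of invariants involving one or two factors. By Theorem \ref{main} they are of Fermat origin, and we conclude as in Corollary \ref{HT}.
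\qed

\section{Two examples}

\subsection{The six pencils}
Let $X_{A,t}$ and $X_{A',t}$ be two of the quintic pencils of \cite{DGJ}. The correspondence of \cite{BGK} identifies the two copies of the cohomology of the Mirror quintic, which have rank $4$ in spaces of dimension $204$. Theorem \ref{main} applies to the whole of these spaces. The singular fibers with $t\in\CC^*$ have only nodes. So, assuming (H), the Hodge conjecture holds for the sixfold $X_{A,t}\times X_{A',t}$ for very general $t$.

\subsection{A family with two parameters}
The mirror of the hypersurface of bidegree $(3,3)$ in $\PP^2\times\PP^2$ is birational to
$$
Z_s\,:\qquad \sum_{k=0}^2(u_k+v_k)=1,\qquad u_0u_1u_2=s_1,\qquad v_0v_1v_2=s_2.
$$
We compare it with the family of threefolds
$$
Z'_s\,:\qquad
\begin{array}{l}
u_0+v_0\,=\,u_1+v_1+w_1^3\,=\,u_2+v_2+w_2^3\,=\,1,\\[2pt]
u_0u_1u_2=27s_1,\qquad v_0v_1v_2=27s_2.
\end{array}
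$$
The quotient of $Z'_s$ by its group $\mu_3^2$ of diagonal symmetries is rational. So the construction of \cite{BGK} does not relate the two families.

Let $\lambda_1,\lambda_2$ be the standard basis of $N$ and let $\lambda=\lambda_1+\lambda_2$. The gamma datum $\gamma$ of $Z$ is a single block. It consists of three copies of $(\lambda_1,0)$, three copies of $(\lambda_2,0)$, and $(-3\lambda,0)$. One of the characters of $\mu_3^2$ gives the datum $\gamma'$ with the three blocks
$$
\{\,(\lambda_1,0),\ (\lambda_2,0),\ (-\lambda,\tfrac k3),\ (0,-\tfrac k3)\,\},\qquad k=0,1,2,
$$
where the last entry is omitted for $k=0$. One finds
$$
\dv\gamma=\dv\gamma'=3[\lambda_1,0]+3[\lambda_2,0]-\sum_{k=0}^2[\lambda,\tfrac k3],
\qquad
\kappa c_\gamma=\kappa'c_{\gamma'}=\frac{(x_1^3,\,x_2^3)}{27(x_1+x_2)^3}.
$$
The union of $\gamma$ and $-\gamma'$ can be partitioned into pairs and the standard block $\sigma_3(\lambda,0)$. So in Proposition \ref{cycle} the variety $F$ is a point.

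The local system $\cV$ generated by the holomorphic $3$-form of the first family is irreducible, because $h^{3,0}=1$. Its period map has rank two, so by (M2) it is not negligible. Thus $IC(\cV)=A(\gamma,\kappa)$. Proposition \ref{cycle} shows that the Picard Fuchs system of this $3$-form also occurs in $H^3(Z'_s)$, and that the identification is induced by an algebraic cycle. No use of (H) is needed here.

\end{document}
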